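\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\fg{\mathfrak g}
\def\fs{\mathfrak s}
\def\fr{\mathfrak r}
\def\fc{\mathfrak c}
\def\fsl{\mathfrak{sl}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}
\def\II{\mathrm{II}}
\def\e{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{On group compactifications of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective varieties of Picard number one that
compactify a noncommutative linear algebraic group, equivariantly for left
and right translations. The group need not be reductive. The varieties that
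occur are the minuscule varieties of classical type other than the
five-dimensional quadric, the odd Lagrangian Grassmannians, and two
exceptional varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex linear algebraic group, with Lie algebra
$\fg$. A {\it two-sided compactification} of $G$ is a projective variety $X$
containing $G$ as a dense open subset, to which the action of $G\times G$ by
left and right translations extends. We study the smooth ones of Picard
number one. Familiar examples are $GL_m$ in the Grassmannian $G(m,2m)$,
$SO_m$ in a spinor variety, and $Sp_{2m}$ in a Lagrangian Grassmannian.

\begin{theo}\label{main}
A smooth projective variety of Picard number one and dimension at least two
is a two-sided compactification of a noncommutative group if and only if it
is one of the following:

1. a Grassmannian, possibly a projective space;

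2. a quadric $\QQ^n$ with $n\ge 3$, $n\neq 5$;

3. a spinor variety or a Lagrangian Grassmannian;

4. an odd Lagrangian Grassmannian $G_\omega(m,2m+1)$;

5. a smooth hyperplane section of $G(3,6)$, or the double Cayley
Grassmannian.
\end{theo}

\begin{theo}\label{pairs}
In this situation, if $X$ is neither a projective space nor a quadric, then
the pair $(G,X)$ is one of those constructed in \S\ref{classical} and
\S\ref{exceptional}. In particular, $X$ compactifies only finitely many
noncommutative groups.
\end{theo}

Thus, although solvable groups have moduli and admit no classification, only
finitely many varieties occur in each dimension.

For reductive groups, two-sided compactifications are spherical and are
described by combinatorial data. Timashev gave a smoothness criterion
\cite{Ti}, and the smooth ones of Picard number one for semisimple groups
are contained in Ruzzi's classification of symmetric varieties \cite{Ru}.
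These methods do not apply in the presence of a unipotent radical. At the
other extreme, the study of compactifications of vector groups was begun by
Hassett and Tschinkel \cite{HT}; see \cite{FH2,FM} for Picard number one. We
do not treat that commutative case, nor do we list the groups compactified
by projective spaces and quadrics. One-sided compactifications of certain
unipotent groups are studied in \cite{Che,Cho,DFL}.

We use the projective geometry of the variety $Z\subset\PP\fg$ of tangent
directions to minimal rational curves through the identity. Landsberg and
Manivel \cite{LM} read the linear spaces on a homogeneous variety from its
second fundamental form. Here $Z$ is not known to be homogeneous, but the
Lie bracket provides an endomorphism $a$ of each tangent space of $Z$ that
preserves the second fundamental form, and this is enough. The idea of
combining the invariance of $Z$ with the Cartan--Fubini theorem is due to Fu
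and Hwang \cite{FH2}, who used it for vector groups. Minimal rational curves
on wonderful compactifications were determined in \cite{BF}.

We construct the examples in \S 2. In \S 3 we show that $Z$ is smooth and
that $a^2$ is a scalar. When $a\neq0$ this forces $Z$ to contain large linear
spaces (\S 4), and when $a=0$ it forces $Z$ to contain many conics (\S 5).
We recover $G$ and $X$ from $Z$ in \S 6.

\section{The models}

In this section we show that all the varieties of Theorem \ref{main} occur.
We use the following observation. Suppose that two commuting connected
algebraic subgroups of $\operatorname{Aut}(X)$ have the same dimension as
$X$, and that each has an open orbit. Each preserves the open orbit of the
other, so the two orbits coincide, and an element of either group fixing one
point of this orbit fixes all of them. Hence $X$ is a two-sided
compactification of either group.

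\subsection{Classical series}\label{classical}
We degenerate the usual embeddings of the classical groups.

Let $W$ have dimension $i+j$, with $ij\ge2$, and let $V_+\ne V_-$ be subspaces
of dimension $j$. The subalgebras $\Hom(W/V_\mp,V_\pm)$ of $\mathfrak{gl}(W)$
commute. Each maps isomorphically to the tangent space of $G(i,W)$ at a
common complement of $V_+$ and $V_-$.

Next let $W$ be a symplectic or orthogonal space of dimension $2m$. Let
$V=V_+$ be a non-isotropic subspace of dimension $m$, and $V_-=V_+^\perp$. The
subalgebras $S^2V_\pm\subset\mathfrak{sp}(W)$, respectively
$\Lambda^2V_\pm\subset\mathfrak{so}(W)$, commute. They map isomorphically to
the tangent space of the Lagrangian Grassmannian, respectively the spinor
variety, at a general point.

Finally, in the symplectic case, suppose $0\ne k\in V_+\cap V_-$. The
isotropic subspaces of dimension $m-1$ of $k^\perp$ form the odd Lagrangian
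Grassmannian $G_\omega(m-1,2m-1)$, which is smooth of Picard number one
\cite{Mi}. The algebras $S^2V_\pm/\CC k^2$ act on it. They have open orbits,
because the rational map $U\mapsto U\cap k^\perp$ from the Lagrangian
Grassmannian is dominant and equivariant.

In each case $\fg$ is a space of matrices, or a quotient of one, with the
bracket
\begin{equation}\label{bracket}
[x,y]=x\xi y-y\xi x .
\end{equation}
Here $\xi$ is the map $V_+\to W/V_-$, or the restriction to $V$ of the form
on $W$. Every nonzero $\xi$ as in the following table occurs. The last
column gives the directions of the lines through the identity.

\medskip
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline
$X$ & $\fg$ & $\xi$ & $Z$\\ \hline
Grassmannian & $A\otimes B$ & $A^*\otimes B^*$ & $\PP A\times\PP B$\\
Spinor variety & $\Lambda^2V$ & $S^2V^*$ & $G(2,V)$\\
Lagrangian & $S^2V$ & $\Lambda^2V^*$ & $v_2(\PP V)$\\
Odd Lagrangian & $S^2V/\CC k^2$ & $\Lambda^2(V/k)^*$ & $Bl_{[k]}\PP V$\\ \hline
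\end{tabular}
\end{center}
\medskip

For example, a form $\xi$ of rank one in the second row gives the free
two-step nilpotent group.

\subsection{Quadrics}
The quadrics $\QQ^3$ and $\QQ^4$ appear above. For $n\ge6$, let $\fg$ be a
quadratic space of dimension $n$, let $I$ be an isotropic subspace of
dimension three, and let $0\ne\phi\in\Lambda^3I$. Identifying $\fg$ with its
dual, set $[x,y]=\phi(x,y,\cdot)\in I$. This is a two-step nilpotent Lie
algebra. In exponential coordinates the left and right translations are
$y\mapsto x+y\pm\frac12[x,y]$. They are affine isometries, so they extend to
$\QQ^n$.

\subsection{Two exceptions}\label{exceptional}
The closure of $SL_3\subset GL_3$ in $G(3,6)$ is a smooth hyperplane section.
The group $G_2$ has a smooth two-sided compactification of Picard number
one, the {\it double Cayley Grassmannian} \cite{Ru,Ma}. In both cases $Z$ is
the adjoint variety, that is, the variety of long root vectors in $\PP\fg$.

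\section{Minimal rational curves on a group}

In \S\ref{tools} we state the results we borrow. In \S\ref{directions} we
show that minimal rational curves are translates of one-parameter subgroups,
and in \S\ref{jacobi} we compute their first order deformations.

\subsection{Notation and tools}\label{tools}
If $Z$ is a projective variety, $\hat Z$ denotes the cone over it, $\hat T_z$
the tangent space to $\hat Z$ at $z$, and $\II$ the second fundamental form.
An {\it isomorphic projection} of $Z$ is allowed to be $Z$ itself.

Let $X$ be a Fano manifold of dimension $n$, and let $\cK$ be a covering
component of minimal degree of its space of rational curves. The members
through a general point $x$ are free and immersed at $x$. They are
parametrized by a smooth projective variety $\cK_x$, say of dimension $p$.
The tangent map $\cK_x\to\PP T_xX$ is finite and birational onto its image,
the {\it variety of minimal rational tangents}, or VMRT \cite{Ke,HM2}. On a
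general member,
$$TX\simeq\cO(2)\oplus\cO(1)^p\oplus\cO^{n-1-p},$$
and the fiber at $x$ of the positive part is the affine tangent space to the
VMRT \cite{Hw}. If $p=n-1$, then $X\simeq\PP^n$ \cite{CMS}.

\begin{theo}[Cartan--Fubini extension, \cite{HM1,HM2}]\label{CF}
Let $(X,\cK)$ and $(X',\cK')$ be as above, of Picard number one, and suppose
that the VMRT of $X$ is not a union of linear spaces. Then a biholomorphism
between connected open subsets of $X$ and $X'$ that identifies the VMRT's
extends to an isomorphism $(X,\cK)\simeq(X',\cK')$.
\end{theo}

\begin{theo}[Sato \cite{Sa}]\label{sato}
Let $Z\subset\PP^N$ be smooth of Picard number one, and covered by linear
spaces of dimension at least $\frac12\dim Z$. Then $Z$ is a linear space, a
quadric, or an isomorphic projection of a Pl\"ucker embedded $G(2,m)$.
\end{theo}

\begin{theo}[Ionescu--Russo \cite{IR}]\label{ir}
Let $Z\subset\PP^N$ be smooth and linearly normal, and suppose that two
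general points lie on a smooth conic in $Z$. Then $Z$ is one of the following:

1. a Segre product of two projective spaces;

2. $v_2(\PP V)$, or its projection from $S^2K$, where $\dim V/K\ge2$;

3. a hyperplane section of $\PP^i\times\PP^j$, with $i,j\ge2$;

4. a Fano manifold whose Picard group is generated by $\cO(1)$.
\end{theo}

We also use three standard facts about a projective manifold; see \cite{Ko}.

\smallskip
(A) A general free curve avoids a given subset of codimension two, and is
transverse to a given reduced divisor. Hence, if the classes of some
families of free curves span $N_1$, a rational map contracting their general
members is constant.

(B) If the directions at a general point of some covering families of lines
span the tangent space, then the classes of these families span $N_1$.

(C) If a sequence of maps from $\PP^1$ of degree $d$ converges near $0$ to a
map of degree $d'$, then $d'\le d$. If $d'=d$, it converges on all of $\PP^1$.

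\subsection{The variety of directions}\label{directions}
From now on $G$ is noncommutative, and $X\not\simeq\PP^n$ is a smooth
two-sided compactification of Picard number one. Since $X$ is rational, it
is Fano. Fix $\cK$. Every point of $G$ is general. Let $Z\subset\PP\fg$ be the
VMRT at the identity $e$, and $p=\dim Z$. The VMRT's at the other points of
$G$ are the left translates of $Z$, and also its right translates. In
particular $Z$ is $\Ad$-invariant.

\begin{prop}\label{smooth}
The variety $Z$ is irreducible, smooth, linearly nondegenerate, and different
from $\PP\fg$. The inversion of $G$ extends to an automorphism $\iota$ of $X$.
There is a multiple $q$ of the Killing form such that the members of $\cK_e$
are parametrized, for $z\in\hat Z\setminus0$, by the maps
$f_z:\PP^1\to X$ given near $t=0$ by
\begin{equation}\label{param}
f_z(t)=\exp\Big(\frac{\operatorname{artanh}(ct)}{c}\,z\Big),\qquad c^2=q(z).
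\end{equation}
\end{prop}

The coefficient of $z$ is $t+q(z)t^3/3+q(z)^2t^5/5+\cdots$, so it is
holomorphic in $z$.

\begin{proof}
Over $G$, the universal family of $\cK$ is an irreducible homogeneous bundle.
The stabilizer of $e$ in $G\times G$ is connected, so $\cK_e$ and $Z$ are
irreducible.

The span of $\hat Z$ is an ideal, and the members of $\cK$ are tangent to the
foliation it defines. So the members of $\cK_e$ generate a closed subgroup
$H$ whose Lie algebra lies in this ideal. The map $X\dashrightarrow G/H$
contracts the general member of $\cK$, and (A) gives $H=G$. Thus $Z$ is
nondegenerate. Since $X\not\simeq\PP^n$, it is not a linear space.

Inversion exchanges left and right translations, so it preserves the VMRT's
and extends by Theorem \ref{CF}. For $g\in G$, the automorphism
$h\mapsto gh^{-1}g$ fixes $g$ and has differential $-1$ there. It acts
trivially on the VMRT at $g$, hence on its normalization $\cK_g$. Therefore
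the marked branch at $e$ of any member of $\cK_e$ is stable under
$g\mapsto g^2$. A smooth germ of curve in $\fg$ that is stable under
$x\mapsto2x$ is a line. So each member is the closure of a one-dimensional
subgroup, and the tangent map is injective.

Each member has a parametrization $f$, unique up to rescaling $t$, with
$f(0)=e$ and $f(-t)=\iota f(t)$. These form a $\CC^*$-bundle $\hat\cK_e$ over
$\cK_e$. Put $z=f'(0)$. If the general member is additive, then
$f(t)=\exp(tz)$, and we take $q=0$. Otherwise
$$f(t)=\lambda\Big(\frac{1+ct}{1-ct}\Big),\qquad z=2c\lambda'(1),$$
for a cocharacter $\lambda$. Let $\kappa$ be the Killing form. The number
$\nu=\kappa(\lambda'(1),\lambda'(1))$ is a sum of squares of integers, and is
constant on a Zariski dense subset of $\cK_e$. It is not zero, for otherwise
$\hat Z$ would be central. We take $q(z)=\kappa(z,z)/4\nu$. In both cases
(\ref{param}) holds on a dense subset of $\hat\cK_e$, hence everywhere.

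A tangent vector to $\hat\cK_e$ at $f$ is a section of $f^*TX$. If the
differential of $f\mapsto f'(0)$ kills it, then by (\ref{param}) it vanishes
near $t=0$, so it is zero. Thus the tangent map is an embedding.
\end{proof}

\subsection{Jacobi fields}\label{jacobi}
Let $z\in\hat Z$ be general. Since $Z$ is $\Ad$-invariant,
\begin{equation}\label{tang}
[z,\fg]\subset\hat T_z .
\end{equation}
Let $a$ be the endomorphism induced by $\ad z$ on $T=\hat T_z/\CC z$, which we
identify with the tangent space of $Z$. The group $\Ad\exp(sz)$ preserves
$Z$, fixes $z$, and acts trivially on the normal space $N=\fg/\hat T_z$. Hence
\begin{equation}\label{skew}
\II(a\tau,\tau')+\II(\tau,a\tau')=0\qquad\text{for all }\tau,\tau'\in T.
\end{equation}

\begin{prop}\label{square}
We have $a^2=4q(z)\,\mathrm{Id}$.
\end{prop}

\begin{proof}
Let $P\simeq\cO(1)^p$ be the quotient of the positive part of $f_z^*TX$ by
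$T\PP^1$. Write $f_z(t)=\exp(sz)$, so that $t=\tanh(cs)/c$. Left translation
by $\exp(sz)$ preserves the curve, so it identifies the fibers of $P$ with
$T$.

In this trivialization the constants are global sections of $P$, since left
invariant vector fields extend to $X$. Deforming $z$ inside $\hat Z$ in the
direction $\tau$ gives another global section, vanishing at $t=0$. By the
formula for the differential of the exponential it is $J(s)\tau$, where
$J(s)=(1-e^{-sa})/a$.

In a standard frame of $\cO(1)^p$, global sections are affine functions of
$t$. Hence $J=t(M_0+tM_1)^{-1}M_2$ for constant matrices $M_i$, and $J^{-1}$ is
an affine function of $1/t$. Now compare the expansions
$$J^{-1}=\frac1s+\frac a2+\frac{a^2}{12}\,s+O(s^3),\qquad
\frac1t=\frac1s+\frac{c^2}{3}\,s+O(s^3).\qedhere$$
\end{proof}

\section{Large linear spaces}

In this section we suppose that $a\ne0$. By Proposition \ref{square}, either
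$a$ is invertible, which we treat in \S\ref{ss}, or $a^2=0$, which we treat in
\S\ref{nil}. The conclusion is the same in both cases.

\begin{prop}\label{nonzero}
If $a\ne0$, then $Z$ is a quadric, or an isomorphic projection of a Segre
product $\PP^i\times\PP^j$ or of a Grassmannian $G(2,m)$.
\end{prop}

\subsection{The semisimple case}\label{ss}
Suppose $q(z)\ne0$. Then $z$ is tangent to a torus, so it is semisimple. By
(\ref{tang}) and Proposition \ref{square}, the eigenvalues of $\ad z$ lie in
$\{0,\pm2c\}$, and $\hat T_z=\CC z\oplus\fg_+\oplus\fg_-$, where $\fg_\pm$ are
the eigenspaces for $\pm2c$. For $x\in\fg_\pm$ we have
$\Ad(\exp x)z=z\mp2cx$. So $Z$ contains the two linear spaces
$\PP(\CC z\oplus\fg_\pm)$, whose dimensions add up to $p$.

If $Z$ has Picard number one, Theorem \ref{sato} applies. Otherwise, by (B),
the lines in these two spaces belong to numerically independent covering
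families. Let $d_\pm+1$ be their anticanonical degrees. The lines of the two
families through $[z]$ sweep out cones of dimensions $d_\pm\ge\dim\fg_\pm$.
These cones meet only at $[z]$, so $d_++d_-=p$. By Occhetta's theorem
\cite{Oc}, a $p$-fold with two independent unsplit covering families of such
degrees is $\PP^{d_+}\times\PP^{d_-}$, the families being the lines in the
factors. The hyperplane class is then $\cO(1,1)$. \qed

\subsection{The nilpotent case}\label{nil}
Suppose that $q$ vanishes on $\hat Z$. Then $\hat Z$ consists of nilpotent
elements, and $a^2=0$.

\begin{lemm}\label{space}
The linear space $\Pi=\CC z+[z,\hat T_z]$ is contained in $\hat Z$.
\end{lemm}

\begin{proof}
We first show that $(\ad z)^2$ kills $\hat T_z$. If not, since $a^2=0$, there
is $\tau\in\hat T_z$ such that $h=[z,\tau]$ satisfies $[h,z]=2z$. By Morozov's
lemma $h$ belongs to an $\fsl_2$-triple, so $\kappa(h,h)>0$. But
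$\kappa(h,h)=2\kappa(\tau,z)=0$, because $\kappa$ vanishes on $\hat Z$. This is
a contradiction. By (\ref{tang}) we also get $(\ad z)^3=0$.

Now take any arc $z(\e)=z+\e\tau+\e^2w+\cdots$ in $\hat Z$. As $\e\to0$,
$$\Ad\exp(sz/\e)\,z(\e)\longrightarrow z+s[z,\tau]+\tfrac12s^2[z,[z,w]].$$
As $s$ varies, the limit describes a curve in $\hat Z\cap\Pi$ with tangent
vector $[z,\tau]$ at $z$. So the tangent cone of $\hat Z\cap\Pi$ at $z$ is all
of $\Pi$.
\end{proof}

The lines of $Z$ through the general point $[z]$ form a smooth subvariety of
$\PP T$. Its affine tangent space at $l$ is the kernel of $\II(l,\cdot)$, as
one sees from the splitting of the normal bundle of the line into copies of
$\cO(1)$ and $\cO$.

Choose $\tau$ with $a\tau\ne0$. By Lemma \ref{space}, $a\tau$ is the direction
of a line. Let $Y\subset\PP T=\PP^{p-1}$ be the component of the variety of
lines that contains it, and let $r\ge1$ be the codimension of $Y$. By
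(\ref{skew}) we have $\II(a\tau,\tau)=0$, so $\tau$ is tangent to $\hat Y$ at
$a\tau$. Hence $a$ does not vanish identically on $\hat Y$. Since $\exp(sa)$
preserves $Y$, the lines $\ell=\PP\langle l,al\rangle$, for $l\in\hat Y$
general, lie in $Y$ and cover it.

The spaces $\II(l,T)$ form a subbundle $\cN\subset N\otimes\cO_Y$ of rank $r$,
isomorphic to $N_{Y/\PP T}(-2)$. By (\ref{skew}), it is constant along each
$\ell$. Thus
$$N_{Y/\PP T}|_\ell\simeq\cO(2)^r,\qquad -K_Y\cdot\ell=p-2r.$$
The first formula shows that $Y$ spans $\PP T$, since a hyperplane containing
$Y$ would give a quotient $\cO(1)$. By (B), $Z$ has Picard number one. The
second gives $p-2r\ge2$, since a general $\ell$ is free.

Suppose $p-2r=2$. Then a general $\ell$ has trivial normal bundle in $Y$, so
the evaluation map of this family of lines is \'etale along $\ell$. The points
$[al]$, one on each $\ell$, therefore sweep out a divisor in $Y$. As
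$\dim Y=p/2$, the rank of $a$ is at least $p/2$. Hence $\dim\PP\Pi\ge p/2$, and
Theorem \ref{sato} applies.

Suppose $p-2r\ge3$. Then $2\dim Y\ge\dim\PP T+2$, so $Y$ has Picard number one
by the Barth--Larsen theorem. The map $Y\to G(r,N)$ defined by $\cN$ contracts
$\ell$, so it is constant. Since $Y$ spans $\PP T$, it follows that $\II$
consists of exactly $r$ quadrics. They are transverse along $Y$ and their
intersection is connected, so $Y$ is their complete intersection. But $a$
induces a nonzero vector field on $Y$, which forces $r=1$. A nondegenerate
quadric has no prolongation. By the prolongation property
\cite[\S 2.1]{LM}, the third fundamental form of $Z$ vanishes, and $Z$ is a
hypersurface. Being smooth with a nonzero vector field, it is a quadric.
This completes the proof of Proposition \ref{nonzero}. \qed

\section{Extremal elements and conics}

In this section we suppose that $a=0$. Then $q$ vanishes on $\hat Z$, and
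$[z,\hat T_z]\subset\CC z$ for all $z\in\hat Z\setminus0$. By (\ref{tang}),
\begin{equation}\label{extremal}
[z,[z,x]]=\beta(z,x)\,z\qquad\text{for all }x\in\fg,
\end{equation}
for a function $\beta$ linear in $x$. In other words, $\hat Z$ consists of
{\it extremal elements} in the sense of \cite{CSUW}.

\begin{prop}\label{zero}
If $a=0$, then either $\fg$ is $\fsl_3$ or $\fg_2$ and $Z$ is its adjoint
variety, or $Z$ is an isomorphic projection of a variety in the table of
\S\ref{classical}.
\end{prop}

We study conics on $Z$ in \S\ref{onZ} and conics on $X$ in \S\ref{onX}. We
prove the proposition in \S\ref{radical}.

\subsection{Conics on $Z$}\label{onZ}

\begin{lemm}\label{conics}
Two general elements $z,z'\in\hat Z$ lie on a smooth conic in $Z$ and
generate a copy of $\fsl_2$. The cone $\hat\sigma$ over the secant variety of
$Z$ has dimension $2p+1$.
\end{lemm}

\begin{proof}
Since $\hat Z$ spans the nonabelian algebra $\fg$, we have $h=[z,z']\ne0$.

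Suppose that $\beta$ vanishes identically. A semisimple Lie algebra has no
nonzero element $x$ with $(\ad x)^2=0$, so $\fg$ is solvable. It is spanned by
nilpotent elements, so it is nilpotent, and therefore $[z,\hat T_z]=0$. The
orbits $\Ad\exp(sz)z'$ and $\Ad\exp(sz')z$ give free lines in $Z$ that meet at
$[h]$. Smoothing their union, we find smooth conics through two general
points of $Z$. The tangent lines of a conic span $\Lambda^2$ of its plane, so
the bracket vanishes on this plane. This contradicts $h\ne0$.

So $\beta(z,z')$ and $\beta(z',z)$ are nonzero, and $z,z',h$ span a copy of
$\fsl_2$. Its nilpotent elements form a conic in $Z$.

Let $\tau\in\hat T_z\cap\hat T_{z'}$. Then $[z,\tau]\in\CC z$ and
$[z',\tau]\in\CC z'$. After subtracting a multiple of $h$, we may suppose that
$\tau$ centralizes $\fsl_2$. Differentiating (\ref{extremal}) in the direction
$\tau$, with $x=z'$, gives $\beta(z,z')\tau\in\CC z$, so $\tau=0$. Thus
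$\hat T_z\cap\hat T_{z'}=\CC h$, and Terracini's lemma gives the dimension of
$\hat\sigma$.
\end{proof}

\subsection{Conics on $X$}\label{onX}

\begin{lemm}\label{noquadric}
If $Z$ contains a smooth quadric surface, it contains its linear span.
\end{lemm}

\begin{proof}
Let $Q$ be such a surface, spanning $\PP\Lambda\not\subset Z$. If $z,z'$ span a
line of $Q$, then $[z,z']\in\CC z\cap\CC z'=0$. The lines of $Q$ span the second
exterior power of $\Lambda$, so $\Lambda$ is an abelian subalgebra.

A general member of $\cK$ is a translate of a curve $t\mapsto\exp(tz)$, and
meets the boundary $D=X\setminus G$ once, transversally. So $D$ is irreducible
and has degree one on $\cK$. We measure degrees by $D$. The product in $G$ of
two curves that meet $D$ for different values of $t$ has the sum of their
degrees, because translations preserve $D$.

Let $v\in\Lambda$ be general, and let $g(t)=\exp(tv)$. For general
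$[z_1]\in Q$ we can scale $z_1$ so that $v=z_1+z_2$ with $[z_2]\in Q$. Then $g$
is the limit as $\e\to0$ of the curves of degree two
$$g_\e(t)=\exp\Big(\frac{t\,z_1}{1-\e t}\Big)\exp(tz_2).$$
If $g$ had degree one, the curves $\exp(tv)$, $v\in\Lambda\setminus0$, would
form a connected family of free curves containing members of $\cK$. This
would give $\PP\Lambda\subset Z$. So $g$ has degree two, and $g_\e\to g$ by (C).

Let $H$ be the space of maps $f:\PP^1\to X$ with $f(0)=e$. It is smooth at
$g$, of dimension $2(p+2)$. The involution $\theta$ defined by
$(\theta f)(t)=\iota f(-t)$ fixes $g$. In exponential coordinates, the tangent
vector to the family $g_\e$ is $t^2z_1$, and $\theta$ acts on it by $-1$. The
possible $z_1$ span $\Lambda$. Hence $H^\theta$ has codimension at least four
at $g$, that is, $\dim_gH^\theta\le2p$.

On the other hand, by Lemma \ref{conics} a general $v'\in\hat\sigma$ is a
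semisimple element of an $\fsl_2$ whose nilpotent cone lies in $\hat Z$. Write
$v'=2c\lambda'(1)$, where $\lambda$ is a coroot of the corresponding $SL_2$, and
put
$$g_{v'}(t)=\lambda\Big(\frac{1+ct}{1-ct}\Big).$$
This map is fixed by $\theta$ and has derivative $v'$ at $0$. It has degree
two, because the matrices
$$\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad
\begin{pmatrix}1&s^{-1}\\0&1\end{pmatrix}$$
lie in the same double coset of $SL_2(\CC[[s]])$, so that each of its two
poles contributes one.

Let $v'$ tend to $v$. Since $v$ is nilpotent, $\kappa(v',v')\to0$, so $c\to0$.
By (C), $g_{v'}\to g$. Therefore $\dim_gH^\theta\ge\dim\hat\sigma=2p+1$, a
contradiction.
\end{proof}

\subsection{Removing the radical}\label{radical}
We now prove Proposition \ref{zero}. Apply Theorem \ref{ir} to the linearly
normal embedding of $Z$. In case 1 there is nothing to prove. In case 2, if
$\dim K\ge2$, the exceptional divisor $\PP(V/K)\times\PP K$ contains a smooth
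quadric surface whose span is not in $Z$. So $\dim K\le1$ by Lemma
\ref{noquadric}, as required.

In cases 3 and 4, $N_1(Z)$ is spanned by classes of free lines. This is clear
in case 3. In case 4, if there were no free line, the conics would be minimal
rational curves joining two general points. Then $(Z,\cO(1))$ would be
$(\PP^p,\cO(2))$ by \cite{CMS}, and $\cO(1)$ would not generate the Picard
group.

Let $\fr$ be the radical of $\fg$. By Lemma \ref{conics}, a general
$z\in\hat Z$ lies in a Levi subalgebra $\fs$. By (\ref{extremal}) it is a long
root vector in a simple factor of $\fs$. Since $Z$ is irreducible and
nondegenerate, $\fs$ is simple. Moreover $Z$ contains the adjoint variety of
$\fs$, and is mapped onto it by the projection from $\fr$. By (A), this
adjoint variety contains a line, so it is not a Veronese variety. Hence $\fs$
is not of type $C_m$, $m\ge1$, and its long roots contain a system of type
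$A_2$.

The long roots cannot contain a system of type $A_3$. Indeed, in $\fsl_4$ the
rank one elements of the block
\begin{equation}\label{block}
\langle E_{13},E_{23},E_{14},E_{24}\rangle
\end{equation}
are conjugate to $E_{13}$ and form a smooth quadric surface. But
$x=E_{13}+E_{24}$ is not extremal, since $[x,[x,E_{31}]]=-2E_{13}$. This
contradicts Lemma \ref{noquadric}. So $\fs$ is $\fsl_3$ or $\fg_2$.

Suppose that the long root subalgebra $\fsl_3\subset\fs$ acts nontrivially on
$\fr$, hence on the nilradical. By (\ref{extremal}), $(\ad E_{13})^2$ vanishes
on $\fr$. So the nontrivial irreducible summands of $\fr$ are copies of $\CC^3$
or its dual. Choose such a summand $M$ in the last term of the lower central
series of the nilradical on which $\fsl_3$ acts nontrivially. Then $[M,M]$ is
a trivial module and a quotient of $\Lambda^2M\simeq M^*$, so it is zero. Thus
$\fg$ contains $\fsl_3\ltimes\CC^3$, which we view inside $\fsl_4$. This
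subalgebra contains $E_{31}$ and the block (\ref{block}), and the general rank
one element of the block is conjugate to $E_{13}$ under $SL_3\ltimes\CC^3$. We
get the same contradiction.

So $\fsl_3$, and therefore $\fs$, centralizes $\fr$. Then $\fs$ is the only Levi
subalgebra, so it contains $\hat Z$ and equals $\fg$. \qed

\section{Recovering the group}

In this section we complete the proofs. By Theorem \ref{CF}, the pair $(G,X)$
is determined by the Lie algebra $\fg$ together with $Z\subset\PP\fg$. The main
point is to exclude nontrivial projections, which we do by means of the
Cayley transform.

Until \S\ref{end}, we suppose that $Z$ is an isomorphic projection of a
variety in the table of \S\ref{classical}, and is not a quadric. So we have a
linear surjection $\pi:M\to\fg$, where $M$ is $A\otimes B$, $S^2V$, or
$\Lambda^2V$ with $\dim V\ge5$. The cone $\hat Z$ is the closure of the image
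of the set of nonzero matrices of minimal rank. No nonzero sum of two such
matrices lies in $\fc=\ker\pi$, except for the multiples of $k^2$ in the last
row of the table.

\subsection{The bracket}

\begin{lemm}\label{lift}
There is a bracket of the form $(\ref{bracket})$ on $M$, with $\xi\ne0$ as in
the first three rows of the table, for which $\pi$ is a homomorphism. Every
$w\in\fc$ satisfies $w\xi=0$ and $\xi w=0$.
\end{lemm}

\begin{proof}
By (\ref{tang}), $[z,z']\in\hat T_z\cap\hat T_{z'}$. The projection preserves
the dimension of the secant variety. So for general $z,z'$ this intersection
is the image of the corresponding intersection in $M$. In the Segre case we
obtain
$$[\pi(u\otimes v),\pi(u'\otimes v')]
=\alpha\,\pi(u\otimes v')+\alpha'\,\pi(u'\otimes v)$$
for rational functions $\alpha,\alpha'$. The two vectors on the right are
independent outside codimension two, so $\alpha$ and $\alpha'$ are
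polynomials. By homogeneity and skew-symmetry, $\alpha=\xi(v,u')$ and
$\alpha'=-\xi(v',u)$ for a bilinear form $\xi$.

In the same way $[\pi(u^2),\pi(u'^2)]$ is a skew bilinear form times
$\pi(uu')$. For $G(2,V)$, with tautological bundle $E$, the intersection is
$E\otimes E'$. This injects into $\fg$ unless the two planes meet, which
happens in codimension $\dim V-3\ge2$. So the bracket is given by a section of
$E(1)\boxtimes E(1)=E^*\boxtimes E^*$, that is, by a bilinear form $\xi$ on $V$.
Skew-symmetry of the bracket means that $\xi$ is symmetric. In all cases we
get (\ref{bracket}), after rescaling $\xi$.

Now $\fc$ is an ideal. For $w\in\fc$ and $x$ general of minimal rank, $[w,x]$
lies in $\fc\cap\hat T_x=0$. So $w$ is central. In $S^2V$ and $\Lambda^2V$ this
means $w\xi=0$, and $\xi w=0$ follows by transposition. In $A\otimes B$ it
means that $w\xi$ and $\xi w$ are equal to the same scalar.

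If this scalar is not zero, then $\xi$ is invertible and
$\fg=\mathfrak{pgl}_m$, with $m\ge3$. A general member of $\cK_e$ is then the
closure of a cocharacter proportional to $\operatorname{diag}(1,0,\dots,0)$. In
the representation $S^m\CC^m\otimes\det^{-1}$, it has poles of different orders
at its two ends. By (A), these ends lie on different boundary divisors. But a
semisimple group has no nonconstant unit, so its boundary divisors are
independent in $\operatorname{Pic}X$. This is a contradiction.
\end{proof}

\subsection{The Cayley transform}

\begin{lemm}\label{flat}
The variety $X$ contains the vector space $\fg$ as an open subset, in such a
way that translations and homotheties extend to $X$. The members of $\cK$ that
meet this subset are the affine lines with direction in $Z$.
\end{lemm}

\begin{proof}
The bracket (\ref{bracket}) is the commutator of the associative product
$x\xi y$ on all matrices. Adjoin a unit to this algebra. For small $x\in M$,
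put $\gamma(x)=(1+x)(1-x)^{-1}$. In terms of ordinary matrix products,
$$\gamma^{-1}d\gamma=2\,(1+x\xi)^{-1}\,dx\,(1-\xi x)^{-1}.$$
For $M=S^2V$ or $\Lambda^2V$, the transpose of $1+x\xi$ is $1-\xi x$. So in all
cases $\gamma^{-1}d\gamma$ takes values in $M$ and has the same rank as $dx$.
Thus $\gamma$ is a chart of the local group of $M$, in which the left invariant
field of cones of minimal rank is constant.

By Lemma \ref{lift}, $\gamma(x+w)=\gamma(x)\exp(2w)$ for $w\in\fc$. So $\gamma$
descends to a chart $\fg\to G$ near the origin, in which the VMRT is
constantly equal to $Z$.

The rest of the argument is that of \cite{FH1}. By Theorem \ref{CF}, the
constant vector fields and the Euler field of this chart extend to $X$. The
Euler field generates a $\CC^*$-action. The constant fields have nonzero
weight for it, so they are nilpotent and generate a vector group, whose open
orbit is $\fg$. Homotheties act trivially on $\cK_e=Z$, so the members of
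$\cK_e$ are lines through the origin.
\end{proof}

\subsection{Linear normality}

\begin{lemm}\label{normal}
The variety $Z$ is linearly normal.
\end{lemm}

\begin{proof}
Let $D$ be the complement of the open set of Lemma \ref{flat}. It is a prime
divisor. A general line with direction $z\in\hat Z$ meets $D$ transversally at
a general point. So linear forms on $\fg$ have simple poles along $D$. As
sections of $\cO_D(D)$, they define a dominant rational map
$D\dashrightarrow Z$.

Decompose $X$ into the cells of points flowing to each fixed component as the
ratio of the homothety tends to zero \cite{BB}. One cell is $\fg$, one cell
$D^\circ$ is open in $D$, and the others have codimension at least two. Let
$X^\circ=\fg\cup D^\circ$. We grade everything by the $\CC^*$-action, so that
linear forms on $\fg$ have degree one.

Let $\varphi\in H^0(Z,\cO(1))$. It is integral over the polynomial functions on
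$\fg$, and $D^\circ$ is smooth. So $\varphi$ defines a regular section of
$\cO_{D^\circ}(D)$, of degree one. The obstruction to extending it to
$X^\circ$ is a class of degree one in $H^1(X^\circ,\cO)$. Since $H^1(X,\cO)=0$,
this group injects into $H^2_{X\setminus X^\circ}(X,\cO)$.

Only cells of codimension two contribute to this local cohomology. Let $F$ be
the fixed component of such a cell. Write its normal bundle as
$N_+\oplus N_-$, where $N_+$ is tangent to the cell and $N_-$ has rank two. The
contribution of the cell is filtered by subspaces of the groups
$$H^0(F,\ S^iN_+^*\otimes S^jN_-\otimes\det N_-),\qquad i,j\ge0 .$$
All the degrees in $N_+^*$ and $N_-$ are positive, so these groups lie in
degrees at least two. Hence the obstruction vanishes.

So $\varphi$ extends to a section of $\cO(D)$ of degree one on $X^\circ$. This
section is a linear form on $\fg$, and its restriction to $Z$ is $\varphi$.
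\end{proof}

Thus $\fc=0$, or $\fc=\CC k^2$ with $k\in\ker\xi$. Therefore $(\fg,Z)$ is in the
table of \S\ref{classical}, and $(G,X)$ is the corresponding model.

\subsection{Proof of Theorems \ref{main} and \ref{pairs}}\label{end}
All the listed varieties occur, by \S 2. Conversely, let $X\not\simeq\PP^n$. By
Propositions \ref{nonzero} and \ref{zero} there are three possibilities.

If $Z$ is a quadric, then $X$ is a quadric, because a Fano manifold of Picard
number one with the VMRT of an irreducible Hermitian symmetric space is
isomorphic to that space \cite{Mok}. If $Z$ is the adjoint variety of $\fsl_3$
or $\fg_2$, then Theorem \ref{CF} identifies $(G,X)$ with one of the pairs of
\S\ref{exceptional}. In the remaining case we have just seen that $(G,X)$ is
one of the pairs of \S\ref{classical}. For a given $X$, such a pair is
determined by the rank of $\xi$.

It remains to exclude $\QQ^5$. There $Z=\QQ^3$, and (\ref{skew}) says that
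$a\in\mathfrak{so}_3$. The only element of $\mathfrak{so}_3$ with scalar square
is zero, so $a=0$ by Proposition \ref{square}. Lemma \ref{conics} then gives
$\dim\hat\sigma=7$, which is absurd since $\dim\fg=5$. \qed

\begin{rema}
The only irreducible minuscule varieties of dimension at least two missing
from Theorem \ref{main} are $\QQ^5$, the Cayley plane and $E_7/P_7$. By Theorem
\ref{pairs}, a noncommutative unipotent group can occur only in a projective
space, a quadric or a spinor variety.
\end{rema}

\end{document}
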